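# The groups $K_5(\mathbb Z)$ and $K_6(\mathbb Z)$ by hand

Claude

*Autonomous unpublished manuscript*

**Abstract** – Elbaz-Vincent, Gangl and Soulé [EGS1] showed with a computer that $K_5(\mathbb Z)=\mathbb Z$ and that $K_6(\mathbb Z)$ is a finite $3$-group. We give a short proof of this theorem, and obtain moreover $K_6(\mathbb Z)=0$. An identity of Watson and the pigeonhole principle provide the small Voronoï cells with reflections, which kill all but one of the relevant terms of a spectral sequence. We classify no perfect forms and compute no differentials. The other result of [EGS1], on cohomology with trivial coefficients in ranks $5$ and $6$, is neither used nor reproved.

**Les groupes $K_5(\mathbb Z)$ et $K_6(\mathbb Z)$ à la main**

**Résumé** – Une identité de Watson et le principe des tiroirs fournissent des symétries aux petites cellules de Voronoï. Celles-ci permettent d'établir sans ordinateur les égalités $K_5(\mathbb Z)=\mathbb Z$ et $K_6(\mathbb Z)=0$.

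## 1. Voronoï's cells

Fix $N\ge2$ and put $L=\mathbb Z^N$, $\Gamma=GL_N(\mathbb Z)$ and $R=\mathbb Z[1/2]$. For $v\in\mathbb R^N$ write $\widehat v=vv^t$. A quadratic form $h$ on $\mathbb R^N$ can be viewed as the linear form on symmetric matrices which sends $\widehat v$ to $h(v)$. If $h$ is positive definite, $m(h)$ denotes the set of its minimal vectors in $L-\{0\}$.

Let $X_N^*$ be the space of non-zero positive semi-definite matrices with rational kernel, up to homothety, and let $\partial X_N^*$ be the subspace coming from singular matrices. As $h$ varies, the cones generated by the sets $\{\widehat v: v\in m(h)\}$ give the cells of a $\Gamma$-invariant CW-structure on $X_N^*$ ([V]; see also [AGM], §5).

The cell $\sigma$ attached to $h$ is *interior*, that is, not contained in $\partial X_N^*$, exactly when $m(h)$ spans $\mathbb R^N$. Its stabilizer $\Gamma_\sigma$ permutes $m(h)$, and is then finite. The *perfection rank* $r=\dim\sigma+1$ of an interior cell satisfies
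$$N\le r\le N(N+1)/2 .$$

The homology of the pair $(X_N^*,\partial X_N^*)$ is concentrated in degree $N-1$, where it is the Steinberg module $\mathrm{St}_N$ ([S], Prop. 1). Hence there is a spectral sequence ([Br], VII.7)
$$E^1_{r,q}=\bigoplus_\sigma H_q(\Gamma_\sigma,R_\sigma)\ \Longrightarrow\ H_{r+q-N}(\Gamma,\mathrm{St}_N)\otimes R .\tag{1.1}$$
Here $\sigma$ runs through the interior cells of perfection rank $r$ modulo $\Gamma$, and $R_\sigma$ is $R$ twisted by the orientation character of $\sigma$. Only the diagonal $r+q=7$ will concern us.

## 2. Calculations by hand

### 2.1.

Throughout this section $\sigma$ is an interior cell with $r\le7$. It is attached to a form $h$ of minimum $1$, with minimal vectors $\pm v_1,\dots,\pm v_s$. A *frame* is a set of $N$ linearly independent vectors among the $v_i$. Its *index* is the index in $L$ of the subgroup it generates.

**Proposition 2.1.**

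i) *The $\widehat v_i$ are linearly independent. Thus $s=r$ and $\sigma$ is a simplex.*

ii) *The index of a frame is $1$ if $N\le4$, at most $2$ if $N=5$ or $6$, and at most $7$ if $N=7$. If $N=5$, the sum of the vectors of a frame of index $2$ lies in $2L$.*

### 2.2.

Let $G\subset\mathfrak S_r$ be the group of permutations of the pairs $\pm v_i$ induced by $\Gamma_\sigma$. To find elements of $G$, put
$$\Lambda=\{(f(v_1),\dots,f(v_r)): f\in\mathrm{Hom}(L,\mathbb Z)\},\qquad A=\mathbb Z^r/\Lambda .$$
The group $A$ has rank $k=r-N$. It is generated by the images $a_1,\dots,a_r$ of the standard basis. Call the indices $i$ and $j$ *twins* if $a_i=\pm a_j$. This equivalence relation is preserved by $G$, because $\Gamma_\sigma$ acts on $\mathbb Z^r$ by signed permutations preserving $\Lambda$. Its equivalence classes will simply be called *classes*.

Suppose that $a_i=\varepsilon a_j$, with $i\ne j$ and $\varepsilon=\pm1$. Then some $f\in\mathrm{Hom}(L,\mathbb Z)$ satisfies $f(v_i)=1$, $f(v_j)=-\varepsilon$, and vanishes on the other $v_l$. The reflection
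$$x\longmapsto x-f(x)(v_i-\varepsilon v_j)$$
preserves $L$, exchanges $v_i$ and $\varepsilon v_j$, and fixes the other $v_l$. Therefore *the product $T$ of the symmetric groups of the classes is a normal subgroup of $G$.*

**Proposition 2.2.**

i) *If $r=4$, there are at most two classes.*

ii) *If $r=6$, then some class has at least five elements, or two classes have at least two elements each, or $G$ is isomorphic to $\mathfrak S_4$ and consists of even permutations.*

iii) *If $r=7$, two distinct indices are twins, except for at most one $\Gamma$-orbit of cells, which has $N=4$.*

### 2.3.

The proof of Proposition 2.1 rests on two remarks. First,
$$\text{the }v_i\text{ are non-zero and pairwise distinct in }L/2L.\tag{2.1}$$
Indeed minimal vectors are primitive. Also, for $i\ne j$, the values of $h$ at the two non-zero vectors $(v_i\pm v_j)/2$ add up to $1$, so these vectors are not in $L$.

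Secondly, let $x=\sum t_iu_i$ with $t_i>0$, and put $t=\sum t_i$. Expanding the squares gives Watson's identity
$$\sum t_i\,\widehat{x-u_i}=\sum t_i\,\widehat{u_i}+(t-2)\,\widehat x .\tag{2.2}$$
Assume that the $u_i$ are minimal vectors, and that $x\in L$ differs from $0$ and from each $u_i$. Applying $h$ to (2.2) and using $h(x-u_i)\ge1$, we find that
$$t\ge2,\quad\text{and if }t=2\text{ all the }x-u_i\text{ are minimal.}\tag{2.3}$$

*Proof of i).* If the $\widehat v_i$ are dependent, they satisfy a relation with at most $r+1\le8$ terms. Write it as
$$\sum_{i\in I}\alpha_i\widehat v_i=\sum_{j\in J}\beta_j\widehat v_j ,$$
with positive coefficients, $I\cap J=\emptyset$ and $|I|\le|J|$. The image $W$ of this matrix is spanned by $(v_i)_{i\in I}$, and also by $(v_j)_{j\in J}$. Its dimension $d$ satisfies $d\le|I|\le4$.

If $d<|I|$, then $d\le3$ and $W$ contains at least $2d+2>2^d-1$ of the $v_i$. This contradicts (2.1). So $(v_i)_{i\in I}$ is a basis of $W$. Let $g$ be a quadratic form for which it is orthonormal. For $j\in J$ write $v_j=\sum_{i\in I}t_iv_i$. By (2.3), applied to suitable $u_i=\pm v_i$, we have $\sum|t_i|\ge2$. Hence
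$$g(v_j)=\sum t_i^2\ge4/d\ge1 .$$
Applying $h$ and $g$ to the relation gives $\sum\beta_j=\sum\alpha_i=\sum\beta_jg(v_j)$. So all these inequalities are equalities: $d=4$ and $|t_i|=1/2$ for all $i$.

The sixteen vectors $\frac12\sum_{i\in I}\pm v_i$ thus lie in $L$, and they are minimal by (2.3). A quadratic form on $W$ which vanishes on them and on the four $v_i$ is zero. Therefore $r\ge10$, a contradiction.

*Proof of ii).* Let $L'$ be the subgroup generated by a frame, and suppose that $M=L/L'$ has order $m>1$. Coordinates in the frame embed $M$ in $(\mathbb R/\mathbb Z)^N$. Define the *weight* of an element of $M$ to be the sum of the distances from its coordinates to $\mathbb Z$.

Every non-zero element has weight $>2$. To see this, represent it by $x=\sum t_iu_i$, where $0<t_i\le1/2$ and the $u_i$ are, up to sign, distinct vectors of the frame. Its weight is $t$, which is at least $2$. If $t=2$, the $x-u_i$ are minimal and $\sum t_i\,\widehat{x-u_i}=\sum t_i\widehat{u_i}$. By i), each $x-u_i$ is then one of the $\pm u_j$. This gives $x\in L'$, which is false.

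On a subgroup of order $n$ of $\mathbb R/\mathbb Z$, the mean distance to $0$ is $\lfloor n^2/4\rfloor/n^2\le1/4$. Adding the weights of all the elements of $M$ therefore gives $2(m-1)<Nm/4$, that is,
$$(8-N)\,m<8 .$$
This yields the stated bounds, except that it allows $N=6$, $m=3$. In that case every weight would be at most $6/3=2$, which is impossible. Finally, if $N=5$ and $m=2$, the non-zero element has weight $>2$, so its five coordinates equal $1/2$. ∎

### 2.4.

A finite family generating $\mathbb Z^n$ is *unimodular* if any $n$ of its members have determinant $0$ or $\pm1$.

**Lemma 2.3.**

i) *Two members of a unimodular family which are congruent modulo $2$ are equal up to sign.*

ii) *Suppose that $n=3$ and that the family has at least six non-zero members which are distinct up to sign. Then, in a suitable basis, its non-zero members are, up to sign, exactly*
$$e_1,\quad e_2,\quad e_3,\quad e_1-e_2,\quad e_2-e_3,\quad e_1-e_3 .\tag{2.4}$$

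*Proof.* Linearly independent members are part of a basis of $\mathbb Z^n$. So non-zero members are primitive, and two non-proportional members are distinct modulo $2$. This proves i).

In ii), six members occupy all the non-zero elements of $\mathbb F_2^3$ but one. Choose a basis of $\mathbb F_2^3$ whose sum is that element, and lift it to members $e_1,e_2,e_3$. These form a basis of $\mathbb Z^3$ in which every member has coordinates $0$ or $\pm1$. After changes of sign, the other three of our six members are $e_1-e_2$, $e_2-e_3$ and $e_1\pm e_3$. The sign $+$ would give them determinant $2$, so we obtain (2.4).

Any further non-zero member would have all its coordinates equal to $\pm1$. Two of them, say the $i$-th and the $j$-th, would coincide. With $e_i-e_j$ and the third basis vector, this member would have determinant $\pm2$, which is excluded. ∎

### 2.5.

We now prove Proposition 2.2. If $J$ is a set of $k$ indices, $A/\langle a_j:j\in J\rangle$ is the cokernel of the square matrix with rows $v_i$, $i\notin J$. Hence:

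> $(*)$ This quotient is finite if and only if $(v_i)_{i\notin J}$ is a frame, and its order is then the index of the frame.

Note also that the conclusion of ii) holds whenever $r=6$ and there are at most two classes.

*Suppose first that all frames have index $1$.* This is automatic if $N\le4$, and in particular if $r=4$. The family $(v_i)$ is unimodular. By $(*)$, $A\cong\mathbb Z^k$ and $(a_i)$ is unimodular too. By Lemma 2.3, the classes are the non-empty fibres of $i\mapsto a_i\in A/2A$, so there are at most $2^k$ of them. This settles all cases but the following three.

- $N=4$, $r=6$. Let $n_1,n_2,n_3$ be the sizes of the fibres over the non-zero elements of $A/2A\cong\mathbb F_2^2$. A non-zero homomorphism $\varphi:A\to\mathbb F_2$ gives a non-trivial relation $\sum\varphi(a_i)v_i=0$ in $L/2L$. By (2.1) it has at least three terms. So any two of $n_1,n_2,n_3$ add up to at least $3$, and at least two of them are $\ge2$.

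- $N=3$, $r=6$. By Lemma 2.3, the $v_i$ are, up to sign, the edges of the tetrahedron with vertices $0,e_1,e_2,e_3$. The group $\mathfrak S_4$ of this tetrahedron acts faithfully on the edges, by even permutations belonging to $G$. Conversely, the permutation induced by $\gamma\in\Gamma_\sigma$ is determined by the reduction of $\gamma$ in $GL_3(\mathbb F_2)$, which fixes $e_1+e_2+e_3$. So $|G|\le168/7=24$, and $G\cong\mathfrak S_4$.

- $N=4$, $r=7$. Suppose that no two distinct indices are twins. After renumbering the $v_i$ and changing their signs, Lemma 2.3 shows that the $a_i$ are $0$ and the six vectors (2.4). This determines $\Lambda$, which is the group of relations among the $a_i$. In turn $\Lambda$ determines $\sigma$ modulo $\Gamma$, since the isomorphism $L\cong\mathrm{Hom}(\Lambda,\mathbb Z)$ takes $v_i$ to the $i$-th coordinate function.

*Suppose now that some frame has index $>1$.* Then $N\ge5$, and we need only consider $r=6$ and $r=7$. We use $(*)$ and Proposition 2.1 ii).

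- $N=r$. If $r=6$, then $|A|=2$ and there are at most two classes. If $r=7$, then $|A|\le7$. Either two of the $a_i$ are equal, or they exhaust a group of order $7$ and two of them are opposite.

- $N=6$, $r=7$. Write $A=\mathbb Z\oplus F$ with $F$ finite. If $a_j$ has first component $n\ne0$, then $|A/\langle a_j\rangle|=|n|\,|F|\le2$, and there is at least one such $j$. So the seven $a_i$ take at most five values if $F=0$, and at most six otherwise. Two of them are equal.

- $N=5$. Let $v_1,\dots,v_5$ be a frame of index $2$. It generates $L$ together with its half-sum. For $j>5$ write $v_j=\sum_{i\le5}t_{ji}v_i$. The five $t_{ji}$ are all in $\mathbb Z$ or all in $\frac12+\mathbb Z$. If $t_{ji}\neq0$, replacing $v_i$ by $v_j$ gives a frame of index $2|t_{ji}|$, so $|t_{ji}|\le1$. If $|t_{ji}|=1$, both frames have their sum in $2L$, so $v_i-v_j\in2L$, contrary to (2.1). As $v_j\neq0$, all the $t_{ji}$ equal $\pm1/2$.

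  In particular $v_1,\dots,v_r$ generate $L$, so $A$ is torsion-free. The coordinate forms of the frame give $2a_i=-\sum_{j>5}2t_{ji}\,a_j$ for $i\le5$. If $r=6$, then $2a_i=\pm a_6$ and the first five indices are twins. If $r=7$, then $2a_i=\pm(a_6\pm a_7)$ and they fall into at most two classes. ∎

## 3. Homology of the modular groups

We put $\mathrm{St}_1=\mathbb Z$.

**Theorem 3.1.** *For $N\ge1$, the $R$-module $H_{7-N}(GL_N(\mathbb Z),\mathrm{St}_N)\otimes R$ is zero if $N\ne4$. It is cyclic if $N=4$.*

*Proof.* The case $N=1$ is clear, since $GL_1(\mathbb Z)$ has order $2$. For $N\ge2$ we examine the terms of (1.1) with $r+q=7$.

The kernel of $\Gamma_\sigma\to G$ acts by signs on a spanning set, so it is a $2$-group. As $\sigma$ is a simplex, its orientation character is the signature. The contribution of $\sigma$ is therefore $H_{7-r}(G,\widetilde R)$, where $\widetilde R$ is $R$ twisted by the signature. Recall that, in positive degree, the homology of a Sylow $p$-subgroup maps onto the $p$-primary part of the homology of $G$.

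*Case $r=2,3,5$.* If $r=2$, then $G$ is a $2$-group and $H_5(G,\widetilde R)=0$. If $r=3$ or $5$, the Sylow subgroups of $G$ of odd order are cyclic and act trivially on $\widetilde R$. They have no homology in the even degree $7-r$.

*Case $r=4$.* We may assume that $G$ has a Sylow subgroup $C$ generated by a $3$-cycle. By Proposition 2.2 i), two of the three indices moved by $C$ are twins. Their transposition lies in $G$ and inverts $C$. Inversion acts on $H_3(C,\mathbb Z)$ by $(-1)^2=1$, so this transposition acts on $H_3(C,\widetilde R)=\mathbb Z/3$ by $-1$. Like every element of $G$, it acts trivially on the quotient $H_3(G,\widetilde R)$. This quotient is thus zero.

*Case $r=6$.* We have $H_0(\mathfrak S_n,\widetilde R)=0$ for $n\ge2$. For $n\ge5$ we also have $H_1(\mathfrak S_n,\widetilde R)=0$, because the alternating group is perfect and of index $2$. In the first two cases of Proposition 2.2 ii), the Künneth formula therefore gives
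$$H_0(T,\widetilde R)=H_1(T,\widetilde R)=0 .$$
Since $T$ is normal in $G$, the Hochschild–Serre spectral sequence gives $H_1(G,\widetilde R)=0$. In the third case $H_1(G,\widetilde R)=H_1(\mathfrak S_4,\mathbb Z)\otimes R=0$.

*Case $r=7$.* The module $H_0(G,\widetilde R)$ is cyclic, and it vanishes if $G$ contains a transposition. By Proposition 2.2 iii), at most one orbit contributes, and it has $N=4$.

So the diagonal $r+q=7$ of (1.1) vanishes for $N\neq4$, and reduces to one cyclic module for $N=4$. Subquotients of a cyclic $R$-module are cyclic, and the theorem follows. ∎

## 4. K-theory of the integers

### 4.1.

Write $K_m=K_m(\mathbb Z)$. The groups $K_1$ and $K_2$ have order $2$. Every $K_m$ is finitely generated [Q2], and $K_5$ has rank one [Bo]. For the prime $2$ we rely, exactly as [EGS1] does, on Rognes and Weibel [RW]: neither $K_5$ nor $K_6$ contains an element of order $2$. What has to be determined is the odd torsion.

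**Theorem 4.1.** *The group $K_5(\mathbb Z)$ is infinite cyclic, and $K_6(\mathbb Z)$ is trivial.*

Let $BQ$ be the classifying space of Quillen's $Q$-construction for $\mathbb Z$ [Q1]. It is a connected infinite loop space with $\pi_{m+1}BQ=K_m$. It is the union of its rank filtration $BQ_0\subset BQ_1\subset\cdots$, where $BQ_0$ is contractible. By [Q2] there are exact sequences
$$H_7(BQ_{N-1},\mathbb Z)\longrightarrow H_7(BQ_N,\mathbb Z)\longrightarrow H_{7-N}(GL_N(\mathbb Z),\mathrm{St}_N).$$
Theorem 3.1 shows in turn that $H_7(BQ_3,R)=0$, that $H_7(BQ_4,R)$ is cyclic, and that this module maps onto $H_7(BQ,R)$. Hence:

**Proposition 4.2.** *The $R$-module $H_7(BQ,R)$ is cyclic.*

### 4.2.

This single module controls both $K_5$ and $K_6$. Let $Y$ be the universal cover of $BQ$. Multiplying a loop which generates $\pi_1BQ=\mathbb Z$ by the covering map gives a homotopy equivalence $S^1\times Y\to BQ$. Thus
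$$H_7(BQ,R)=H_6(Y,R)\oplus H_7(Y,R).\tag{4.1}$$

We have $Y=\Omega^\infty E$, where $E$ is the $1$-connected cover of the suspension of the $K$-theory spectrum. Since $K_1$ and $K_2$ have order $2$, the spectrum $E[1/2]$ is $3$-connected. The first stable homotopy groups of spheres are $\pi_1^s=\pi_2^s=\mathbb Z/2$ and $\pi_3^s=\mathbb Z/24$. Consider the Atiyah–Hirzebruch spectral sequence
$$H_a(E,\pi_b^s\otimes R)\Longrightarrow\pi_{a+b}E\otimes R .$$
Its only possibly non-zero term with $b>0$ and $a+b\le7$ is $K_3\otimes\pi_3^s\otimes R$, at $(a,b)=(4,3)$. So the Hurewicz map of $E[1/2]$ is injective in degree $6$. Its kernel in degree $7$ is the image $P$ of the product map
$$K_3\otimes\pi_3^s\otimes R\longrightarrow K_6\otimes R .$$
The Hurewicz map of $E$ factors through that of $Y$, by means of $\Sigma^\infty Y\to E$. Therefore $K_5\otimes R$ embeds in $H_6(Y,R)$, and the kernel of $K_6\otimes R\to H_7(Y,R)$ lies in $P$.

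As $K_5$ has rank one, the cyclic module (4.1) is isomorphic to $R$, and its first summand is non-zero. Since $R$ is indecomposable,
$$H_6(Y,R)\cong R,\qquad H_7(Y,R)=0 .$$
So $K_5$ has no odd torsion, and $K_6\otimes R=P$ is killed by $3$. With the facts recalled in 4.1, this proves that $K_5\cong\mathbb Z$ and that $K_6$ is a finite $3$-group, which is Théorème 4.1 of [EGS1].

To finish, we use that $K_3=\mathbb Z/48$ [LS1] and that the unit map $\pi_3^s\to K_3$ is injective [Q3]. This map is thus onto after inverting $2$. Hence $P$ lies in the image of $\pi_6^s\otimes R$, which is zero because $\pi_6^s=\mathbb Z/2$. So $K_6=0$. ∎

### 4.3.

The combination of Voronoï's cells, the rank filtration and the Hurewicz map comes from Lee and Szczarba [LS2] and from Soulé [S]. The splitting of the circle and the stable Hurewicz argument in 4.2 are standard.

The proof in [EGS1], detailed in [EGS2], enumerates the cells for $N=5,6$ by machine, starting from the classification of perfect forms. It then needs the homology of their stabilizers and the earlier calculations for $N=3,4$. Theorem 4.1, including the vanishing of $K_6$, is also known to follow from the norm residue theorem of Rost and Voevodsky at odd primes, together with the arithmetic of cyclotomic fields ([We], VI.10). None of these inputs is used above.

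Identity (2.2) and its application to indices are due to Watson [Wa], and were developed by Martinet [M]. Its reading as a linear relation among the $\widehat v$ is due to Bergé and Martinet. For this, and for the remark that both sides of such a relation span the same subspace, see [DEKM], §2, which is the closest precedent for our 2.3. The statements of Proposition 2.1 are known from the classifications in [M] and [DHS]. Lemma 2.3 is classical, and its second part is a case of a theorem of Korkine and Zolotareff.

The family $(a_i)$ is the integral Gale dual of $(v_i)$. Killing a generator by an orientation-reversing symmetry is a familiar device. It is applied to partial resolutions of $\mathrm{St}_N$ in [CP] and [BMPSW], whose connectivity theorems we do not need. For regular matroids, the fact that elements in series give an odd symmetry is noted in [BBZ].

What this note adds is the count of twins in place of a list of cells, the use of the normal subgroup $T$ to remove the odd torsion of the stabilizers, and the reduction to one diagonal, on which no differential has to be known.
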